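\documentclass[12pt]{article}
\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{The Jaeger--Swart conjecture implies Tutte's 5-flow conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tutte conjectured in 1954 that all bridgeless graphs admit nowhere-zero 5-flows, and Jaeger and Swart conjectured in 1980 that all cyclically 7-edge-connected cubic graphs are 3-edge-colorable. Kochol's reduction of the first conjecture to cyclically 6-edge-connected cubic graphs stops one step short of linking the two. We prove that the Jaeger--Swart conjecture implies the 5-flow conjecture. More strongly, if the 5-flow conjecture is false, then there are infinitely many cyclically 7-edge-connected cubic graphs whose oddness is linear in their order.
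\end{abstract}

\section{Introduction}

Graphs are finite and may have parallel edges. A nowhere-zero $k$-flow on a graph consists of an orientation and of edge values from $\{1,\dots,k-1\}$ such that inflow equals outflow at each vertex. Tutte \cite{Tutte_54} showed that such a flow exists as soon as these equations can be satisfied modulo $k$, and he proposed the following.

\begin{conjecture}[\cite{Tutte_54}] \label{5FC}
All bridgeless graphs admit a nowhere-zero 5-flow.
\end{conjecture}

With 6 in place of 5 this is a theorem of Seymour \cite{Seymour_81}. A recent bound of Jafari \cite{Jafari} on the circular flow number gives a new proof of that theorem, but on large cubic graphs the bound tends to 6.

For $S \subseteq V(G)$ let $\partial_G(S)$ be the set of edges between $S$ and $V(G)\setminus S$. This edge-cut is {\em cyclic} if both $G[S]$ and $G-S$ contain a circuit, and $G$ is {\em cyclically $k$-edge-connected} if it has no cyclic edge-cut with fewer than $k$ edges. A {\em smallest counterexample} is a counterexample $G$ to Conjecture \ref{5FC} with $|V(G)|+|E(G)|$ minimum. The strongest known reductions are due to Kochol.

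\begin{theorem}[\cite{Kochol_04,Kochol_06}] \label{Kochol}
A smallest counterexample is a cyclically 6-edge-connected cubic graph of girth at least 9.
\end{theorem}

The bound on the girth was later raised to 11 \cite{Kochol_10}. A counterexample cannot be a 3-edge-colorable cubic graph, because these graphs have nowhere-zero 4-flows. This brings Theorem \ref{Kochol} very close to a second well-known open problem, see also \cite{FMS}.

\begin{conjecture}[Jaeger and Swart \cite{JS}] \label{JSC}
All cyclically 7-edge-connected cubic graphs are 3-edge-colorable.
\end{conjecture}

Theorem \ref{Kochol} and Conjecture \ref{JSC} together leave open the graphs whose cyclic connectivity is exactly 6, and these can be far from colorable. Recall that the {\em oddness} $\omega(G)$ is the least number of odd circuits that a 2-factor of $G$ can have. There are infinite families of cyclically 6-edge-connected cubic graphs whose oddness is linear in their order \cite{LMMS}.

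Nowhere-zero 5-flows are known to exist when the oddness is small compared with the cyclic connectivity. The case $\omega(G)\le 2$ is due to Jaeger \cite{Jaeger_88}. Steffen \cite{Steffen_10} settled the cyclically $k$-edge-connected cubic graphs with $k \ge \frac52\omega(G)-3$. Mazzuoccolo and Steffen \cite{MS} settled the cyclically 6-edge-connected ones with $\omega(G)\le 4$, where the whole difficulty lies in the 6-edge-cuts. We treat 6-edge-cuts without any bound on the oddness of the graph, and obtain the following main result.

\begin{theorem} \label{main}
If Conjecture \ref{5FC} is false, then there are $\varepsilon>0$ and infinitely many cyclically 7-edge-connected cubic graphs $G$ with $\omega(G)\ge\varepsilon|V(G)|$.
\end{theorem}

\begin{corollary} \label{cor}
Conjecture \ref{JSC} implies Conjecture \ref{5FC}.
\end{corollary}

Thus even an asymptotic form of Conjecture \ref{JSC} suffices: the 5-flow conjecture holds if cyclically 7-edge-connected cubic graphs of order $n$ have oddness $o(n)$. The proof shows that it also holds if they have circuits of length $n-o(n)$. Theorem \ref{main} rests on a new property of smallest counterexamples.

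\begin{theorem} \label{structure}
Every smallest counterexample $G$ has an induced subgraph $H$ such that
\begin{enumerate}[i)]
\item $|\partial_G(V(H))|=7$,
\item $|\partial_G(S)|\ge 7$ for every $S\subseteq V(H)$ such that $G[S]$ contains a circuit,
\item $H$ is not 3-edge-colorable.
\end{enumerate}
\end{theorem}

Both conjectures remain open, and we do not prove that a smallest counterexample is itself cyclically 7-edge-connected.

The proof applies a different method to each side of a 6-edge-cut. On one side we turn an edge-coloring into 5-flows by checking cut conditions, an idea taken from \cite{Jaeger_88,MS,Steffen_10}. Here it is convenient to use real flows modulo 5, as in \cite{EMT}. On the other side we use linear relations between numbers of flows, the method of Sekine and Zhang \cite{SZ} and Kochol \cite{Kochol_04}. The first method shows that certain of these numbers are zero. The second then shows that so many are zero that there is a smaller counterexample.

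\section{Flows across a 6-edge-cut} \label{tools}

Let $G$ be a cubic graph with a fixed orientation, and let $\{X,Y\}$ be a partition of $V(G)$ with $\partial_G(X)=\{e_k : k\in I\}$, where $I=\{0,\dots,5\}$. We assume that each $e_k$ is directed towards $X$. A {\em boundary vector} is a vector $b\in(\Z_5\setminus\{0\})^I$ whose entries sum to zero. For $J\subseteq I$ we write $b(J)=\sum_{k\in J}b_k$, and we use the same notation for other functions.

Let $W(b)$ be the number of ways to give the edges of $G[Y]$ nonzero values in $\Z_5$ such that, with value $b_k$ on $e_k$, inflow equals outflow at all vertices of $Y$. Clearly $W(b)\ge0$, and $W(\lambda b)=W(b)$ for $\lambda\in\Z_5\setminus\{0\}$.

For a 3-element set $T\subseteq I$ and $k\in I$, let $T_k$ be that one of $T$ and $I\setminus T$ which does {\em not} contain $k$. We need names for four kinds of values of $W$.

\begin{definition} \label{values}
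Let $k,l,m\in I$ be distinct.
\begin{itemize}
\item $v(kl)=W(b)$, where $b_k=b_l=-2$ and all other entries are $1$.
\item $u(k,l)=W(b)$, where $b_k=-1$, $b_l=2$ and all other entries are $1$.
\item $w(kl|m)=W(b)$, where $b_k=b_l=2$, $b_m=-2$ and all other entries are $1$.
\item For $l\in T_k$, $x_T(kl)=W(b)$, where $b_k=-2$, $b_l=2$, the other two entries in $T_l$ are $1$, and the other two entries in $T_k$ are $-1$.
\end{itemize}
\end{definition}

Note that $x_T(kl)=x_T(lk)$, since $W(-b)=W(b)$.

\begin{lemma} \label{linear}
There are real numbers $\rho$, $g_{kl}=g_{lk}$ and $h_{kl}=h_{lk}$ such that the following hold for all distinct $k,l,m\in I$.
\begin{enumerate}[(a)]
\item $v(kl)=2h_{kl}$ and $\sum_{n\ne k}h_{kn}=\rho$. In particular, $h_{kl}\ge0$ and $\rho\ge 0$.
\item $w(kl|m)=g_{km}+g_{lm}-h_{kl}$.
\item $u(k,l)=\sum_{n\ne k,l}(g_{kn}-h_{kn})$.
\item For each 3-element set $T\subseteq I$, the sum $\sum_{n\in T_k}\bigl(x_T(kn)+g_{kn}-h_{kn}\bigr)$ is the same for all $k\in I$.
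\end{enumerate}
\end{lemma}
{\it Proof.} For $A\subseteq E(G[Y])$, consider the assignments as in the definition of $W(b)$, but with arbitrary values on $A$ and value zero on the other edges of $G[Y]$. The components of the graph $(Y,A)$ induce a partition of $I$. If $b$ sums to zero on each of its classes, then the number of these assignments is a power of 5 that does not depend on $b$. Otherwise there is none.

By inclusion--exclusion, $W$ is a linear combination of these numbers. A partition with a class of size one contributes nothing. Hence there are constants $c$, $a_{kl}$, $t_P$ and $\mu_M$ such that
\begin{equation} \label{expansion}
W(b)=c+\sum_{\{k,l\}}a_{kl}+\sum_P t_P+\sum_M\mu_M .
\end{equation}
The first sum is over the pairs with $b_k+b_l=0$. The second is over the partitions $P$ of $I$ into two triples of sum zero, and the third is over the partitions $M$ of $I$ into three pairs of sum zero.

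For the four kinds of vectors in Definition \ref{values}, the numbers of terms in the three sums are $(0,6,0)$, $(4,0,0)$, $(2,3,0)$ and $(5,1,2)$. Adding $\frac c4$ to each $a_{kl}$, $\frac c6$ to each $t_P$ and $-\frac{5c}{24}$ to each $\mu_M$ increases the total by $c$ in all four cases. So for these vectors we may assume that $c=0$.

Let $2h_{kl}$ be the sum of the $t_P$ over all $P$ that separate $k$ from $l$, and put $g_{kl}=a_{kl}+h_{kl}$. Then (\ref{expansion}) gives (c), and it gives (a) with $\rho=\frac32\sum_P t_P$, summed over all ten partitions into two triples.

Next, $w(kl|m)$ equals $a_{km}+a_{lm}$ plus the sum of the $t_P$ over those $P$ that separate $m$ from both $k$ and $l$. The latter sum is $h_{km}+h_{lm}-h_{kl}$, which proves (b).

Finally, let $P=\{T,I\setminus T\}$. Let $a$ be the sum of the $a_{kl}$ over the nine pairs between $T$ and $I\setminus T$, and let $\mu$ be the sum of the $\mu_M$ over the six partitions $M$ that consist of such pairs. The terms of $x_T(kn)$ in (\ref{expansion}) are $t_P$, $a_{kn}$, the terms of $a$ for the four pairs disjoint from $\{k,n\}$, and the two terms of $\mu$ with $\{k,n\}\in M$. Therefore
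\[
\sum_{n\in T_k}x_T(kn)=3t_P+2a+\mu-\sum_{n\in T_k}a_{kn},
\]
which proves (d). $\square$

\begin{lemma} \label{vanishing}
Let $T\subseteq I$ be a 3-element set such that $v(lm)=0$ for all $l\in T$ and $m\notin T$. Suppose that for some $k\in I$ we have $x_T(kl)=0$ and $w(lm|k)=0$ for all distinct $l,m\in T_k$. Then $W(b)=0$ for every boundary vector $b$ with $b(T)=0$.
\end{lemma}
{\it Proof.} By Lemma \ref{linear}(a), $h$ is zero between the two triples and equals $\frac\rho2$ within each of them. By parts (b) and (d), the number
\[
\sum_{l\in T_k}x_T(kl)+\frac12\sum_{\{l,m\}\subseteq T_k}w(lm|k)
=\sum_{l\in T_k}\bigl(x_T(kl)+g_{kl}\bigr)-\frac{3\rho}4
\]
does not depend on $k$. It is zero for one $k$, and all terms on the left are nonnegative. Hence these terms are zero for every $k\in I$.

Three nonzero elements of $\Z_5$ with sum zero are $\lambda,\lambda,-2\lambda$ in some order. So, after scaling, $b$ has entries $1,1,-2$ on $T$ and $\lambda,\lambda,-2\lambda$ on $I\setminus T$. If $\lambda=1$, then $W(b)=v(lm)$ with $l\in T$ and $m\notin T$. If $\lambda=-1$, then $W(b)$ is some $x_T(kl)$. If $\lambda=2$, then $W(b)=w(lm|k)$ with $l,m\in T_k$, and for $\lambda=-2$ the same holds for $W(2b)$. Thus $W(b)=0$. $\square$

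\medskip
To construct flows we use the following case of Hoffman's theorem. In an oriented graph, $\partial^+(S)$ and $\partial^-(S)$ are the sets of edges that leave and enter $S$.

\begin{theorem}[\cite{Hoffman}] \label{Hoffman}
Let $F$ be an oriented graph and let $d:V(F)\to\Z$ satisfy $d(V(F))=0$. There is a function $E(F)\to\{1,2,3,4\}$ with net outflow $d(z)$ at each vertex $z$ if and only if $d(S)\le4|\partial^+(S)|-|\partial^-(S)|$ for all $S\subseteq V(F)$.
\end{theorem}

\section{Proofs of Theorems \ref{main} and \ref{structure}}

Let $G$ be a smallest counterexample, so that Theorem \ref{Kochol} applies to $G$. We often use the following fact: if $S$ induces a forest with $\kappa$ components in a cubic graph, then exactly $|S|+2\kappa$ edges leave $S$.

\subsection{Choosing the edge-cut}

If $G$ has a cyclic 6-edge-cut, choose one, $\partial_G(X)$, with $|X|$ minimum, and put $Y=V(G)\setminus X$. We call this the {\em cyclic case}. Otherwise let $Y$ consist of a vertex and its three neighbors, and put $X=V(G)\setminus Y$. We call this the {\em claw case}. In both cases we use the notation of Section \ref{tools}. Let $K=G[X]$, and let $z_k$ be the end of $e_k$ in $X$.

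\begin{claim} \label{atom}
The vertices $z_0,\dots,z_5$ are distinct. If $S$ is a proper subset of $X$ and $G[S]$ contains a circuit, then $|\partial_G(S)|\ge7$.
\end{claim}
{\it Proof.} In the cyclic case, a vertex on two edges of the cut could be moved to the other side, giving a smaller cyclic edge-cut. So the cut is a matching. The second statement follows from the choice of $X$. In the claw case the $z_k$ are distinct because of the girth. Moreover, $G$ is cyclically 7-edge-connected, and $G-S$ either contains a circuit or is a forest with at least five vertices. $\square$

\begin{claim} \label{smallcuts}
Let $S$ be a nonempty proper subset of $X$ that contains exactly $j\le3$ of the vertices $z_k$, and let $n=|\partial_K(S)|\le3$. Then $n\ge j+1$. If $j=2$, then $K[S]$ is a path of length two between two of the vertices $z_k$.
\end{claim}
{\it Proof.} We have $|\partial_G(S)|=n+j\le6$. By Claim \ref{atom}, $S$ induces a forest, and so $|S|\le n+j-2$. If $X\setminus S$ induced a forest too, then $|X\setminus S|\le n+4-j$ and $|X|\le8$. This is impossible, since $K$ has minimum degree two and girth at least 9. Hence Claim \ref{atom} gives $n+6-j\ge7$, that is, $n\ge j+1$.

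In particular, no two of the $z_k$ are adjacent. If $j=2$, then $n=3$, and $S$ induces a forest with at least two vertices that is left by five edges. So it induces a path of length two, and its two vertices $z_k$ are the ends. $\square$

\begin{claim} \label{reduction}
For every 3-element set $T\subseteq I$ there is a boundary vector $b$ with $b(T)=0$ and $W(b)>0$. In the cyclic case, for every partition of $I$ into three pairs there is a boundary vector $b$ with $W(b)>0$ that sums to zero on each pair.
\end{claim}
{\it Proof.} Let $y_k$ be the end of $e_k$ in $Y$. For the first statement, add two vertices to $G[Y]$, joining one to the $y_k$ with $k\in T$ and the other to the $y_k$ with $k\notin T$. For the second, add an edge $y_ky_l$ for each pair $\{k,l\}$. The new graph is cubic and smaller than $G$. If it is bridgeless, then it has a nowhere-zero 5-flow, and this flow yields $b$.

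In the claw case the new graph is $K_{3,3}$, or it is a 6-circuit with two opposite edges doubled and one chord. In the cyclic case it suffices to show that $G[Y]$ is 2-edge-connected. If it is not, then $Y$ splits into two nonempty parts with at most one edge between them. Both parts contain a circuit, since $G[Y]$ has minimum degree two. One of them contains at most three of the $y_k$, and this gives a cyclic edge-cut of $G$ with at most four edges, a contradiction. $\square$

\subsection{From edge-colorings to flows}

A {\em full coloring} assigns colors $1,2,3$ to the edges of $K$ and to $e_0,\dots,e_5$ such that all three colors occur at every vertex of $X$. Such a coloring exists if and only if $K$ is 3-edge-colorable.

If there is no full coloring, we also consider {\em near colorings}. In these, $e_0$ is uncolored, and the three colors are required to occur only at the vertices of $X\setminus\{z_0\}$. The two edges of $K$ at $z_0$ then have the same color, as otherwise we could color $e_0$.

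In both kinds of coloring, the edges of two given colors form circuits and paths, where we regard the edges $e_k$ as pendant edges. We call these circuits and paths {\em chains}. A path {\em joins} $k$ and $l$ if its end edges are $e_k$ and $e_l$. Exchanging the two colors on a chain gives a coloring of the same kind. In a near coloring, {\em every chain through $z_0$ is a circuit}. Indeed, if it were a path, then exchanging the colors on the part between $z_0$ and one end would lead to a full coloring.

Since $|X|$ is even, each color occurs on an even number of the edges $e_k$ in a full coloring, and on an odd number of them in a near coloring.

A full or near coloring gives flows with values in $\R/5\Z$ as follows. Choose a {\em special} color and give its edges the value $\frac52$; their direction is irrelevant. Choose a direction of travel on each chain of the other two colors. In this direction, give the value $\frac54$ to the edges of the smaller color and $-\frac54$ to the edges of the larger color. An uncolored edge $e_0$ gets the value $0$. Then inflow equals outflow modulo 5 at every vertex of $X$.

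\begin{definition} \label{profile}
A vector $\beta\in\R^I$ is a \textbf{profile} of a full or near coloring if, for one of these flows, $\beta_k$ is congruent modulo $5$ to the value of $e_k$ towards $X$, for all $k\in I$.
\end{definition}

Thus an edge $e_k$ of the special color has $\beta_k\equiv\frac52\equiv-\frac52$. A chain of the other two colors that joins $k$ and $l$ gives $(\beta_k,\beta_l)\equiv\pm(\frac54,-\frac54)$ if $e_k$ and $e_l$ have the same color, and $(\beta_k,\beta_l)\equiv\pm(\frac54,\frac54)$ otherwise. The signs can be chosen independently for different chains.

The next claim says that boundary vectors close to a profile extend to $X$, and hence do not extend to $Y$.

\begin{claim} \label{close}
Let $\beta$ be a profile, let $b\in\Z^I$ have no entry divisible by $5$, and put $\delta=b-\beta$. Suppose that
\[
\sum_{k\in I}\delta_k=0,\qquad \sum_{k\in I}|\delta_k|\le\frac72,\qquad |\delta_0|\le1,
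\]
and that $|\delta_k|\le\frac34$ whenever $e_k$ is colored. Then $b$, read modulo $5$, is a boundary vector with $W(b)=0$.
\end{claim}
{\it Proof.} Take a flow that defines $\beta$, and represent its values on the oriented edges of $K$ by numbers $\varphi(e)\in\{\frac54,\frac52,\frac{15}4\}$. Regard $\delta$ as a function on $X$, with value $\delta_k$ at $z_k$ and zero elsewhere. For $z\in X$ let $d(z)$ be $\delta(z)$ plus the net outflow of $\varphi$ at $z$ in $K$. Then $d(z_k)\equiv b_k \pmod 5$, and $d(z)\equiv0 \pmod 5$ at the other vertices. In particular $d$ is integral. Also $d(X)=0$, so $b$ is a boundary vector.

It suffices to verify the condition of Theorem \ref{Hoffman} for $K$ and $d$. For then $b$ extends to a nowhere-zero flow modulo 5 on the side $X$, and $W(b)>0$ would give such a flow on $G$. For a nonempty proper subset $S$ of $X$ put
\[
\sigma(S)=\sum_{e\in\partial^+(S)}(4-\varphi(e))+\sum_{e\in\partial^-(S)}(\varphi(e)-1),
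\]
where the cuts are taken in $K$. Each edge of $\partial_K(S)$ contributes $\frac14$, $\frac32$ or $\frac{11}4$. We have
\[
4|\partial^+(S)|-|\partial^-(S)|-d(S)=\sigma(S)-\delta(S),
\]
and the left side is an integer. So we only need to show that
\begin{equation} \label{slack}
\delta(S)<1+\sigma(S).
\end{equation}

The positive entries of $\delta$ sum to at most $\frac74$, and the negative entries to at least $-\frac74$. Hence (\ref{slack}) holds if $|\partial_K(S)|\ge4$. Otherwise apply Claim \ref{smallcuts} to a set $S'\in\{S,X\setminus S\}$ that contains at most three of the $z_k$, and note that $|\delta(S')|=|\delta(S)|$. If $S'$ contains at most one of the $z_k$, then $\delta(S)\le1$ and $\sigma(S)\ge\frac14$, as required. If not, then $S'$ induces a path $z_kyz_l$, and $\sigma(S)\ge\frac34$.

So (\ref{slack}) can fail only if $S'$ is such a path and $\delta(S)=\frac74$. Then the coloring is a near coloring and, say, $k=0$, $|\delta_0|=1$ and $\delta_l=\frac34\delta_0$. No further entry of $\delta$ has the sign of $\delta_0$, so $l$ is determined by $\delta$. Since $G$ has no 4-circuit, so is $y$. Thus at most one set $S$ is in question, and it does not depend on $\varphi$.

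Let $e$ be the edge of $K$ at $z_0$ other than $z_0y$. It belongs to $\partial_K(S)$. If $e$ has the special color, then it contributes $\frac32$ to $\sigma(S)$. Otherwise it lies on a chain of the two other colors, and this chain is a circuit. Reversing the direction of travel on this circuit does not change $\beta$, so we may choose $\varphi$ from the start such that $e$ contributes $\frac{11}4$. In both cases (\ref{slack}) holds. $\square$

\subsection{Excluding edge-colorings}

By Claim \ref{reduction}, no set $T$ satisfies the hypotheses of Lemma \ref{vanishing}. Except in the first case below, we obtain a contradiction by exhibiting such a set.

\begin{claim} \label{nofull}
$K$ is not 3-edge-colorable.
\end{claim}
{\it Proof.} Suppose that there is a full coloring. The three colors occur on the cut with multiplicities $(6,0,0)$, $(4,2,0)$ or $(2,2,2)$.

\medskip\noindent
{\it Case 1: all $e_k$ have the same color, say $1$.}

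Consider first the cyclic case. The chains of colors 1 and 2 partition $I$ into three pairs. By Claim \ref{reduction}, some $b$ with $W(b)>0$ sums to zero on each pair. Write its entries as $\pm1$ and $\pm2$. After multiplying $b$ by 2 if necessary, at most one pair has entries $\pm2$. With special color 3, there is a profile with entries $\pm\frac54$ that has the same signs as $b$. For this profile $\sum\delta_k=0$, $|\delta_k|\le\frac34$ and $\sum|\delta_k|\le\frac52$. This contradicts Claim \ref{close}.

Now consider the claw case. Let $c$ be the center of the claw and let $c_1,c_2,c_3$ be its leaves. In $G-c$, send one unit along each circuit of colors 2 and 3, and two units along each circuit of colors 1 and 2. The sum is a nowhere-zero 4-flow with value 2 on all edges of color 1. Orient $G-c$ so that all its values are positive. Put $d(c_1)=2$, $d(c_2)=d(c_3)=-1$, and $d=0$ elsewhere.

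A function as in Theorem \ref{Hoffman} would extend to a nowhere-zero 5-flow on $G$. Hence some set $S$ violates the condition of that theorem. The 4-flow on the connected graph $G-c$ shows that $|\partial^+(S)|\ge1$ and $|\partial^-(S)|\le3|\partial^+(S)|$. So $d(S)=2$, $|\partial^+(S)|=1$ and $|\partial^-(S)|=3$, and these four edges have values $3,1,1,1$. None of them has color 1. Thus $S$ contains the set $S_1$ consisting of $c_1$ and its two neighbors in $X$, and $S$ avoids $c_2$, $c_3$ and all their neighbors.

Since $|\partial_G(S)|=5$, one side of this cut is a forest with at most three vertices. Therefore $S=S_1$, and $|\partial^+(S_1)|=1$, $|\partial^-(S_1)|=3$. But the same argument applies after all edges are reversed, which is a contradiction.

\medskip\noindent
{\it Case 2: $I=\{i,j,p,q,r,s\}$, where $e_i,e_j$ have color $2$ and the other four edges have color $1$.}

No chain of colors 1 and 2 joins $i$ and $j$, since an exchange on it would lead to Case 1. So we may assume that these chains join $i$ and $p$, $j$ and $q$, and $r$ and $s$. Let 3 be the special color.

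There is a profile with $\beta_s=-\frac54$ and all other entries $\frac54$. By Claim \ref{close}, $w(kl|s)=0$ for all ten pairs $\{k,l\}\subseteq I\setminus\{s\}$; here $\sum|\delta_k|=3$. Lemma \ref{linear} gives
\[
\sum_{\{k,l\}\subseteq I\setminus\{s\}}w(kl|s)=4\sum_{k\ne s}g_{ks}-2\rho=\sum_{k\ne s}u(s,k)+2\rho .
\]
Hence $\rho=0$, and $v$ is identically zero.

Let $T=\{i,p,r\}$. Another profile equals $\frac54$ on $T$ and $-\frac54$ on $I\setminus T$. Claim \ref{close} applies to every $b$ with entries $1,2,2$ on $T$ and $-1,-2,-2$ on $I\setminus T$, in any order; here $\sum|\delta_k|=\frac72$. These vectors are the doubles of the nine vectors that define $x_T$. So $x_T$ is identically zero, and $T$ satisfies the hypotheses of Lemma \ref{vanishing} with $k=s$.

\medskip\noindent
{\it Case 3: $I=\{i,j,p,i',j',p'\}$, where $e_i,e_{i'}$ have color $1$, $e_j,e_{j'}$ have color $2$, and $e_p,e_{p'}$ have color $3$.}

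No chain has two end edges of the same color, since an exchange on it would lead to Case 2. So we may assume that the chains of colors 1 and 2 join $i$ to $j$ and $i'$ to $j'$, and that the chains of colors 2 and 3 join $j$ to $p$ and $j'$ to $p'$. Let $T=\{i,j,p\}$. We write vectors in the order $(i,j,p,i',j',p')$.

Take the profile $(\frac54,\frac54,\frac52,\frac54,\frac54,\frac52)$. For distinct $k,l\in\{i,j,i',j'\}$, Claim \ref{close} applies to the vector with $b_k=b_l=1$ and all other entries 2. This gives $v(kl)=0$. By Lemma \ref{linear}(a), the total of $h$ between $\{i,j,i',j'\}$ and $\{p,p'\}$ is therefore $4\rho$. It is also at most $2\rho$. Hence $\rho=0$, and $h$ and $v$ are identically zero.

Claim \ref{close} shows that the values in the last column of the following table are zero. The special color is 3 in the first three rows and 1 in the last row.
\[
\renewcommand{\arraystretch}{1.25}
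\begin{array}{c|c|c|c}
\beta & b & \sum|\delta_k| & W(b)\\ \hline
(\frac54,\frac54,\frac52,-\frac54,-\frac54,-\frac52) & (1,2,3,-2,-2,-2) & 7/2 & u(j,i)\\
 & (2,1,2,-1,-2,-2) & 3 & x_T(ji')\\
 & (2,1,2,-2,-1,-2) & 3 & x_T(jj')\\ \hline
(\frac52,\frac54,\frac54,-\frac52,-\frac54,-\frac54) & (2,1,2,-2,-2,-1) & 3 & x_T(jp')
\end{array}
\]
Since $h=0$, Lemma \ref{linear} gives $u(j,i)=w(kl|j)+w(mn|j)$ whenever $\{k,l,m,n\}=I\setminus\{i,j\}$. So all these values of $w$ are zero, and $T$ satisfies the hypotheses of Lemma \ref{vanishing} with $k=j$. $\square$

\begin{claim} \label{nonear}
$K-z_0$ is not 3-edge-colorable.
\end{claim}
{\it Proof.} Suppose that it is. By Claim \ref{nofull}, a 3-edge-coloring of $K-z_0$ extends to a near coloring. The colors occur on $e_1,\dots,e_5$ with multiplicities $(3,1,1)$. Write $I=\{0,i,j,r,p,q\}$, where $e_i$ has color 3, $e_j$ has color 2, the edges $e_r,e_p,e_q$ have color 1, and the chains of colors 1 and 2 join $j$ to $r$ and $p$ to $q$. A chain of colors 2 and 3 joins $i$ to $j$.

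Let $T=\{0,p,q\}$, and write vectors in the order $(0,i,j,r,p,q)$. Claim \ref{close} shows that the values in the last column of the following table are zero. The special color is 1 for the first profile and 3 for the second.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\beta & b & \sum|\delta_k| & W(b)\\ \hline
(0,\frac54,\frac54,\frac52,\frac52,\frac52) & (1,1,2,2,2,2) & 7/2 & v(0i)\\
 & (1,2,1,2,2,2) & 7/2 & v(0j)\\
 & (1,1,1,3,2,2) & 3 & w(pq|r)\\
 & (1,1,1,2,2,3) & 3 & w(pr|q)\\
 & (-1,1,1,3,3,3) & 3 & w(ij|0)\\
 & (-1,1,2,2,3,3) & 7/2 & x_T(0i)\\
 & (-1,2,1,2,3,3) & 7/2 & x_T(0j)\\ \hline
(0,\frac52,\frac54,\frac54,\frac54,-\frac54) & (1,3,1,1,1,-2) & 3 & v(iq)\\
 & (1,2,2,1,1,-2) & 7/2 & w(ij|q)\\
 & (1,2,1,1,2,-2) & 7/2 & w(ip|q)\\
 & (1,2,1,1,1,-1) & 5/2 & u(q,i)\\
 & (-1,2,2,2,1,-1) & 7/2 & w(0q|p)\\
 & (-1,2,1,2,2,-1) & 7/2 & w(0q|j)
\end{array}
\]
The indices $p$ and $q$ play the same role. Exchanging the colors on the chain that joins $j$ and $r$ interchanges the roles of $j$ and $r$. Hence the listed values remain zero if we interchange $p$ with $q$, or $j$ with $r$, or both. We use this, and Lemma \ref{linear}, without further mention.

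The zeros of $v$ give $h_{0i}=h_{0j}=h_{0r}=h_{ip}=h_{iq}=0$. Therefore
\begin{equation} \label{degrees}
h_{0p}+h_{0q}=\rho,\qquad h_{ij}+h_{ir}=\rho,\qquad h_{pj}+h_{pr}=\rho-h_{0p}-h_{pq}.
\end{equation}
From $w(ij|q)+w(pj|q)-w(ip|q)=0$ we get $2g_{qj}=h_{ij}+h_{pj}$. Likewise $2g_{qr}=h_{ir}+h_{pr}$. From $w(0p|q)=0$ we get $g_{q0}+g_{qp}=h_{0p}$. With (\ref{degrees}), it follows that
\[
0=u(q,i)=g_{q0}+g_{qp}+g_{qj}+g_{qr}-\rho=\tfrac12(h_{0p}-h_{pq}).
\]
So $h_{0p}=h_{pq}$, and likewise $h_{0q}=h_{pq}$. By (\ref{degrees}), these three numbers equal $\frac\rho2$. Since $h$ is nonnegative and sums to $\rho$ at each index, $h$ and $v$ are zero between $T$ and $I\setminus T$, and $h=\frac\rho2$ within both triples.

Now $w(0p|j)+w(0q|j)-w(pq|j)=0$ gives $g_{0j}=\frac\rho4$. Likewise $g_{0r}=\frac\rho4$, and hence $w(jr|0)=0$. We also have $w(ij|0)=w(ir|0)=0$ and $x_T(0i)=x_T(0j)=x_T(0r)=0$. Thus $T$ satisfies the hypotheses of Lemma \ref{vanishing} with $k=0$, a contradiction. $\square$

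\medskip
By Claims \ref{atom} and \ref{nonear}, the graph $H=K-z_0$ has the three properties required in Theorem \ref{structure}. This proves that theorem.

\subsection{Cyclically 7-edge-connected graphs with large oddness}

It remains to deduce Theorem \ref{main}. Let $H$ be as in Theorem \ref{structure}, and regard the seven edges of $\partial_G(V(H))$ as pendant edges of $H$.

Nedela and \v{S}koviera \cite{NS} proved that the cyclic edge-connectivity of a connected vertex-transitive cubic graph equals its girth. Since there are cubic Cayley graphs of arbitrarily large girth, there are arbitrarily large cyclically 7-edge-connected cubic graphs. Let $B$ be one of them, of order $n\ge300$, and let $t=\lfloor n/300\rfloor$.

The distance between two edges is the least distance between an end of one and an end of the other. At most 61 edges of $B$ have distance at most 3 from a given edge, and $61\cdot 7t\le\frac32n$. So we can greedily choose $7t$ edges with pairwise distances at least 4. Let $B'$ be obtained from $B$ by subdividing each of them with a {\em new} vertex. Take $t$ disjoint copies of $H$ and attach their $7t$ pendant edges to the $7t$ new vertices, one to each. The result is a cubic graph $G^*$.

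\begin{claim} \label{seven}
$G^*$ is cyclically 7-edge-connected.
\end{claim}
{\it Proof.} Suppose that $\partial_{G^*}(S)$ is a cyclic edge-cut with at most six edges. Let $S_B=S\cap V(B)$. Then $|\partial_B(S_B)|\le6$. After replacing $S$ by its complement if necessary, $B[S_B]$ has no circuit, and so $|S_B|\le4$. Hence each component of $B'[S\cap V(B')]$ is a tree, and by the choice of the subdivided edges it contains at most one new vertex. Consequently, a circuit of $G^*[S]$ lies in a copy $H'$ of $H$.

By Theorem \ref{structure} ii), at least seven edges of $G^*$ leave $S\cap V(H')$. Each of them belongs to $\partial_{G^*}(S)$ or ends in a new vertex of $S$. In the latter case, some edge of $B'$ leaves the tree that contains this new vertex, and that edge belongs to $\partial_{G^*}(S)$. Different new vertices lie in different trees and so give different edges. Thus $|\partial_{G^*}(S)|\ge7$, a contradiction. $\square$

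\medskip
Take any 2-factor of $G^*$ and delete one edge from each of its odd circuits. What remains of $G^*$ is 3-edge-colorable, so each copy of $H$ contains a deleted edge. Hence $\omega(G^*)\ge t$. On the other hand,
\[
|V(G^*)|=n+t\,(7+|V(H)|)\le t\,(607+|V(H)|).
\]
Since $n$ can be arbitrarily large, Theorem \ref{main} holds with $\varepsilon=1/(607+|V(H)|)$. The graphs $G^*$ are not 3-edge-colorable, which proves Corollary \ref{cor}.

Finally, let $C$ be a circuit of $G^*$. If $C$ contains all vertices of a copy of $H$ and does not lie within that copy, then the edges of the copy split into a matching and a union of disjoint paths, and $H$ is 3-edge-colorable. So $C$ misses at least $t-1$ vertices. This proves the statement on long circuits made in the introduction.

\end{document}
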